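\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\im}{im}
\newcommand\F{\mathbb{F}}
\newcommand\dij{D_1\rightarrow D_2}
\newcommand\tri{\overrightarrow{C_3}}

\title{The dijoin conjecture for inversion number at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph $D$ is to reverse every arc inside it, and $\inv(D)$ is the least number of inversions that make $D$ acyclic. Behague and Gaudart-Wifling determined the inversion number of the dijoin $\dij$ when one factor has inversion number at most two.

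We determine it when one factor has inversion number at most five. In particular, the dijoin conjecture $\inv(\dij)=\inv(D_1)+\inv(D_2)$ holds when one inversion number is four and the other is even. We obtain a corresponding formula for $t$-joins, and show that five cannot be replaced by eighteen. The proof translates the problem into one about perfect matchings and binary self-dual codes.
\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. \emph{Inverting} a set $X\subseteq V(D)$ reverses each arc whose two ends lie in $X$. The \emph{inversion number} $\inv(D)$, studied in \cite{BBBP}, is the least number of inversions after which no directed cycle remains. The \emph{dijoin} $\dij$ consists of disjoint copies of $D_1$ and $D_2$ together with all arcs from the first to the second.

Bang-Jensen, da Silva and Havet \cite{BSH} conjectured that $\inv(\dij)=\inv(D_1)+\inv(D_2)$. The first counterexamples \cite{APSSW,AHH} are explained by the following notion, named in \cite{BG}.

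\begin{defn}
Let $\tri$ be the directed triangle. An oriented graph $D$ is \emph{overfull} if $\inv(\tri\rightarrow D)=\inv(D)$.
\end{defn}

The inversion number of an overfull graph is odd and at least three \cite{BJMO,WYL}, and all such values occur \cite{AHH}. Wang, Yang and Lu \cite{WYL} proved that when $\inv(D_1)=1$ the conjectured formula is too large by one if $D_2$ is overfull, and is correct otherwise. Behague and Gaudart-Wifling \cite{BG} proved the same when $\inv(D_1)=2$. They observed that their argument breaks down at the next step.

Some bound on $\inv(D_1)$ is needed. Behague and Cromwell \cite{BC} and Williams \cite{Wil} recently showed that $\inv(\dij)$ can be as small as $(\frac12+o(1))(\inv(D_1)+\inv(D_2))$. Moreover, \cite{BC} gives tournaments violating the conjecture for every pair of inversion numbers that are both at least $33$.

Our main theorem raises the range of the exact formula from two to five.

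\begin{thm}\label{thm:dijoin}
Let $D_1$ and $D_2$ be oriented graphs, neither of them acyclic, and suppose that at least one has inversion number at most $5$. Then
\[
\inv(\dij)=\begin{cases}
\inv(D_1)+\inv(D_2)-1&\text{if at least one of $D_1,D_2$ is overfull},\\
\inv(D_1)+\inv(D_2)&\text{otherwise.}
\end{cases}
\]
\end{thm}

Thus the dijoin conjecture holds for the pairs $(4,2k)$ and $(2k,4)$, which for $k\ge2$ were the first open cases. Within its range, Theorem~\ref{thm:dijoin} also confirms \cite[Conjecture~6.2]{BG}, and the conjecture of \cite{WYL} that $\inv(\dij)=\inv(D_2\rightarrow D_1)$.

Write $[D_1,\dots,D_t]$ for the \emph{$t$-join} $D_1\rightarrow\dots\rightarrow D_t$. The next result was proved in \cite{BG} with $2$ in place of $5$. In that range at most one factor can be overfull.

\begin{thm}\label{thm:join}
Let $D_1,\dots,D_t$ be oriented graphs, none of them acyclic, all but at most one of which have inversion number at most $5$. If exactly $q$ of them are overfull, then
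\[
\inv([D_1,\dots,D_t])=\sum_{i=1}^t\inv(D_i)-\min\{q,t-1\}.
\]
\end{thm}

One would like to know the first value at which these formulas fail. We do not determine it, but we place it between $6$ and $18$. The upper bound uses the construction of \cite{BC} with a sharper count.

\begin{thm}\label{thm:fail}
For all $\ell,k\ge18$ there are oriented graphs $D_1$ and $D_2$, neither of them overfull, with $\inv(D_1)=\ell$, $\inv(D_2)=k$ and $\inv(\dij)<\ell+k$.
\end{thm}

\subsection{Paper structure}
Section~\ref{sec:prelim} collects the facts we need about minimum rank and self-dual codes. Section~\ref{sec:codes} is the core of the paper: it finds perfect matchings that have a large intersection with a given code. Section~\ref{sec:tmr} converts such matchings into rank bounds for dijoins. Section~\ref{sec:tour} treats two overfull tournaments, Section~\ref{sec:og} completes the proofs of the three theorems, and Section~\ref{sec:open} discusses what remains.

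\subsection{Notation}
All linear algebra is over $\F_2$, and $\im A$ is the column space of $A$. Sets are identified with their indicator vectors, so $+$ is symmetric difference and $x\cdot y=|x\cap y|\bmod 2$. We call $x$ \emph{odd on} $y$ if $x\cdot y=1$. In a transitive tournament, $u<v$ means that $uv$ is an arc. A \emph{run} of a vector with ordered coordinates is a maximal interval of ones.

\section{Preliminaries}\label{sec:prelim}

The following parameter was introduced for tournaments by Behague, Johnston, Morrison and Ogden \cite{BJMO}. We use it for all oriented graphs.

\begin{defn}
A symmetric matrix $M$ indexed by $V(D)$ is a \emph{decycling matrix} for $D$ if reversing the arcs $uv$ with $M_{uv}=1$ makes $D$ acyclic. The least rank of such a matrix is denoted $\tmr(D)$.
\end{defn}

Inverting the columns of a matrix $X$ reverses the arcs marked by $XX^T$. So $\inv(D)$ is the least number of columns of a matrix $X$ for which $XX^T$ is decycling. Lempel \cite{Lem} showed that, for a symmetric matrix $M$ of rank $k\geq1$, the least number of columns in a factorisation $M=XX^T$ is $k$ if $M$ has a nonzero diagonal entry, and $k+1$ otherwise. In the second case $k$ is even. As in \cite{BJMO}, this gives the following.

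\begin{lem}\label{lem:invtmr}
For every oriented graph $D$ we have $\tmr(D)\le\inv(D)\le\tmr(D)+1$. Moreover, $\inv(D)>\tmr(D)$ if and only if $D$ is not acyclic and all its minimum rank decycling matrices have zero diagonal. In that case $\tmr(D)$ is even and positive.
\end{lem}

Strict inequality restricts the optimal matrices further.

\begin{lem}\label{lem:runs}
Let $T$ be a tournament with $\inv(T)>\tmr(T)$, and let $B$ be a minimum rank decycling matrix. In the vertex order produced by $B$, every nonzero vector of $\im B$ has at least three runs.
\end{lem}
\begin{proof}
Suppose that $z=By=t+t'$, where $t$ is one run of $z$ and $t'$ is another run or zero. Since $B$ has zero diagonal, $y^Tz=y^TBy=0$. With $Q=I+ty^T$ we therefore have
\[
Q(B+zz^T)Q^T=B+tz^T+zt^T+zz^T=B+tt^T+t't'^T.
\]
This matrix has rank at most $\rk B$, because $z\in\im B$. It is decycling, because reversing disjoint intervals of a linear order gives a linear order. Its diagonal is nonzero, contrary to Lemma~\ref{lem:invtmr}.
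\end{proof}

A \emph{self-dual code} on a set $P$ of $2m$ points is a subspace $L\le\F_2^P$ with $L=L^\perp$. Its elements are \emph{words} and its \emph{length} is $2m$. It has dimension $m$ and contains $P$, and all its words have even size. We use three facts from Pless's classification of these codes up to length $20$.

\begin{lem}[\cite{Ple}]\label{lem:pless}
Let $L$ be a self-dual code with no word of size $2$.
\begin{enumerate}[i.]
\item The length of $L$ is not $4$, $6$ or $10$.
\item If the length is $14$, then $L$ contains the $[7,3]$ simplex code on some seven points. Thus these points support seven words of size $4$, and any two of the points lie in exactly two of those words.
\item If the length is $20$, then $L$ has at least five words of size $4$.
\end{enumerate}
\end{lem}

We also use the fact that every graph on five vertices is a \emph{circle graph}, that is, the crossing graph of a set of chords of a circle (see \cite{Bou2}).

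\section{Results on Self-Dual Codes}\label{sec:codes}

The pairs of a perfect matching $\alpha$ of $P$ span a self-dual code, which we also call $\alpha$. Intersections of matchings are always taken as codes. Two matchings $\alpha$ and $\mu$ are \emph{complementary} if $\alpha\cap\mu=\{\emptyset,P\}$. Equivalently, their pairs form a single alternating cycle (of length two if $|P|=2$).

\begin{defn}
A \emph{system} $(L,\alpha)$ consists of a self-dual code and a perfect matching on the same $2m$ points. Its \emph{gain} is
\[
\gamma(L,\alpha)=\max\{\dim(L\cap\mu)-1:\ \mu\text{ is complementary to }\alpha\}.
\]
\end{defn}

This setting is close in spirit to Bouchet's isotropic systems \cite{Bou1}.

Write $\bar y$ for the class of $y\subseteq P$ in $W=\F_2^P/L$. The linear functionals on $W$ are exactly the maps $\varphi_x(\bar y)=x\cdot y$ with $x\in L$. The \emph{pair vectors} of the system are the $m$ vectors $\bar a$, where $a$ is a pair of $\alpha$, listed with multiplicity. They sum to zero, and their rank is $\rho=m-\dim(L\cap\alpha)$.

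For a subspace $F\le W$, let $s(F)$ be the number of pair vectors outside $F$, and put
\[
\kappa(F)=2\dim F+s(F),\qquad \tau=\min_F\kappa(F).
\]
Call $F$ \emph{tight} if $\kappa(F)=\tau$. A tight subspace is spanned by the pair vectors it contains. The definition of $\tau$ is borrowed from matroid partition \cite{Edm}, but we need only the following elementary properties.

Counting each pair vector separately gives
\begin{equation}\label{eq:submod}
\kappa(F+F')+\kappa(F\cap F')=\kappa(F)+\kappa(F')-\#\{a:\bar a\in(F+F')\setminus(F\cup F')\}.
\end{equation}
Hence sums and intersections of tight subspaces are tight. Since the pair vectors sum to zero, $s(F)\ne1$, and $s(F)\ge\rho-\dim F+1$ whenever $s(F)>0$. It follows that $\tau\ne1$, and that
\begin{equation}\label{eq:taurho}
\tau\ge\rho+1\quad\text{if }\rho\ge1.
\end{equation}
Finally, $\tau\le m$. Equality says that each subspace $F$ contains at most $2\dim F$ pair vectors. In that case no pair vector is zero and no three are equal.

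\subsection{Contraction}

Let $m\geq2$. A \emph{link} is a set $e$ of two points lying in different pairs $a,b$ of $\alpha$. \emph{Contracting} $e$ gives the system $(L/e,\alpha/e)$ on $P\setminus e$, where
\[
L/e=\{x\setminus e:x\in L,\ x\cdot e=0\}
\]
and $\alpha/e$ has the single pair $a+b+e$ in place of $a$ and $b$. The code $L/e$ is self-orthogonal of dimension $m-1$, so it is self-dual.

If $\mu'$ is complementary to $\alpha/e$, then adding the pair $e$ gives a matching $\mu$ complementary to $\alpha$. Restriction maps $L\cap\mu$ onto $(L/e)\cap\mu'$ with kernel $L\cap\{\emptyset,e\}$. Hence
\begin{equation}\label{eq:contract}
\gamma(L,\alpha)\ge\gamma(L/e,\alpha/e)+\begin{cases}1&\text{if }e\in L,\\0&\text{otherwise.}\end{cases}
\end{equation}

The space $\F_2^{P\setminus e}/(L/e)$ embeds naturally in $W/\langle\bar e\rangle$. So the new pair vectors are obtained by \emph{merging} $\bar a$ and $\bar b$ into $\bar a+\bar b$, and then reducing the list modulo $\bar e$. Call $e$ \emph{faithful} if this reduction is injective on the span of the merged list. Every link belonging to $L$ is faithful. The merged list sums to zero, so it is spanned by the pair vectors other than $\bar a,\bar b$. Therefore:
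\begin{equation}\label{eq:witness}
\begin{gathered}
\text{if $e$ is not faithful, then $L$ has a word consisting of $e$}\\
\text{together with some pairs of $\alpha$ other than $a$ and $b$.}
\end{gathered}
\end{equation}
Such a word is odd on $a$ and $b$, and on no other pair.

After a faithful contraction we may compute $\tau$ from the merged list in $W$. Say that $F$ \emph{fuses} $a$ and $b$ if $\bar a,\bar b\notin F$ but $\bar a+\bar b\in F$. Merging lowers $\kappa(F)$ by $2$ if $F$ fuses $a$ and $b$, and by at most $1$ otherwise. It leaves $\kappa(F)$ unchanged if $\bar a\in F$.

\begin{lem}\label{lem:three}
Let $p_1,p_2,p_3$ lie in distinct pairs $a_1,a_2,a_3$ of $\alpha$. Then one of the links $\{p_i,p_j\}$ is faithful and lowers $\tau$ by at most one when contracted.
\end{lem}
\begin{proof}
First, some link is faithful. Otherwise \eqref{eq:witness} gives words $x_{12},x_{13},x_{23}$. For $\{i,j,k\}=\{1,2,3\}$, let $\epsilon_k\in\F_2$ record whether $a_k\subseteq x_{ij}$. Then $0=x_{ij}\cdot x_{ik}=1+\epsilon_j+\epsilon_k$. So $\epsilon_1,\epsilon_2,\epsilon_3$ are pairwise different, which is impossible.

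We are now done unless a tight subspace $F$ fuses two of the pairs, say $a_1$ and $a_3$. We claim that $\{p_1,p_2\}$ then works. If it is not faithful, then $\varphi_{x_{12}}$ is nonzero on $\bar a_1+\bar a_3\in F$. Intersecting $F$ with the kernel of this functional lowers the dimension by one and loses at most the pair vector $\bar a_2$. This contradicts tightness.

Suppose that a tight $F'$ fuses $a_1$ and $a_2$. By \eqref{eq:submod}, $F+F'$ is tight and does not contain $\bar a_1$. Adjoining $\bar a_1$ to it captures all three of $\bar a_1,\bar a_2,\bar a_3$ and so lowers $\kappa$, again a contradiction.
\end{proof}

The next lemma reduces systems of arbitrary size to short codes.

\begin{lem}\label{lem:shrink}
If $2\le k\le\tau$, then some sequence of contractions leads to a system with $m=\tau=k$.
\end{lem}
\begin{proof}
Suppose that $m>k$. It suffices to find one contraction after which $\tau\ge k$. By Lemma~\ref{lem:three} we may assume that $\tau=k$. Let $F_0$ be the smallest tight subspace. It contains a pair vector, as $\tau<m$.

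If $\bar a\in F_0$, then every link from $a$ to another pair $b$ is faithful. Indeed, a word $x$ as in \eqref{eq:witness} would make $F_0\cap\ker\varphi_x$ a smaller tight subspace. Moreover, merging $\bar a$ and $\bar b$ leaves $\kappa$ unchanged on all tight subspaces. So we need only find $a$ and $b$, with $\bar a\in F_0$, that are not fused by any subspace with $\kappa=\tau+1$.

Suppose first that some $\bar b$ lies outside $F_0$, and take any $\bar a\in F_0$. If $F$ fuses them and $\kappa(F)=\tau+1$, then $\kappa(F\cap F_0)\ge\tau+1$ and $\bar b\in(F+F_0)\setminus(F\cup F_0)$. Now \eqref{eq:submod} gives $\kappa(F+F_0)<\tau$, which is impossible.

Otherwise $F_0$ is the span of all the pair vectors, $\tau=2\rho$, and we need only consider subspaces of $F_0$. Every proper one has $\kappa\ge\tau+1$. If equality never holds, any $a$ and $b$ will do. If it does, let $F$ be maximal with $\kappa(F)=\tau+1$. Then $s(F)$ is odd. As the pair vectors sum to zero, we can choose $\bar a,\bar b\notin F$ with $\bar a+\bar b\notin F$.

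Suppose that $F'$ fuses $a$ and $b$ and that $\kappa(F')=\tau+1$. Then $F+F'$ properly contains $F$, and \eqref{eq:submod} gives $\kappa(F+F')\le\tau+1$. By maximality, $F+F'=F_0$. But then $a$ and $b$ both count in the last term of \eqref{eq:submod}, so $\kappa(F_0)<\tau$, a contradiction.
\end{proof}

\subsection{Lower bounds on the gain}

\begin{prop}\label{prop:gain}
If $\tau$ is at least $2$, $3$, $5$, $7$ or $10$, then $\gamma$ is at least $1$, $2$, $3$, $4$ or $5$, respectively.
\end{prop}
\begin{proof}
We prove the five statements in order. By Lemma~\ref{lem:shrink} and \eqref{eq:contract}, we may assume that $m=\tau\in\{2,3,5,7,10\}$.

No pair vector is zero, so any word of size $2$ is a link. Contracting it gains one and lowers $\tau$ by at most two. The previous statement then finishes the proof (for $m=2$ use $\gamma\ge0$, and for $m=3$ recall that $\tau\ne1$). So assume that $L$ has no word of size $2$. By Lemma~\ref{lem:pless}, $m$ is $7$ or $10$.

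\medskip\noindent\emph{The case $m=7$.}
At most three pairs of $\alpha$ lie within the seven points of Lemma~\ref{lem:pless}(ii). Each lies in two of the seven words. Hence some word $x=\{p_1,p_2,p_3,p_4\}$ meets four different pairs, say $p_i\in a_i$. Let $a_5,a_6,a_7$ be the other pairs.

There are three ways to split $x$ into two links. Once the first link is contracted, the second is a word, so contracting both gains one. It suffices to choose the splitting so that the five remaining pair vectors are nonzero and have rank at least $3$. Indeed, every one-dimensional subspace then misses at least three of them and every two-dimensional subspace misses at least two, so $\tau=5$.

The sets of pairs whose vectors sum to zero form a space of dimension $7-\rho\le3$. Write $a_i\sim a_j$ if each such zero-sum set contains both or neither of $a_i,a_j$. Consider the splitting $\{p_1,p_2\},\{p_3,p_4\}$. If the first link is not faithful, then $a_1\sim a_2$, by \eqref{eq:witness} and orthogonality. If it is faithful, the remaining vectors may be taken to be
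\[
\bar a_1+\bar a_2,\quad \bar a_3+\bar a_4,\quad \bar a_5,\quad \bar a_6,\quad \bar a_7 .
\]
These have rank at most $2$ only if their zero-sum sets form a space of dimension at least $3$. That forces $\rho=4$ and $a_1\sim a_2$. In particular, the splitting works whenever $a_1\not\sim a_2$, $\bar a_1\ne\bar a_2$ and $\bar a_3\ne\bar a_4$.

By orthogonality to $x$, each zero-sum set contains an even number of $a_1,\dots,a_4$. So there are three possibilities for the classes of $\sim$ on these four pairs.
\begin{itemize}
\item There are four classes. As no three pair vectors are equal, equalities between them rule out at most one splitting.
\item There are two classes of size two, say $\{a_1,a_2\}$ and $\{a_3,a_4\}$. Then neither $\{a_1,a_3\}$ nor $\{a_2,a_4\}$ is a zero-sum set, so the splitting $\{p_1,p_3\},\{p_2,p_4\}$ works.
\item There is one class. Then $\bar a_1,\dots,\bar a_4$ are distinct. A zero-sum set avoiding $a_1$ lies in $\{a_5,a_6,a_7\}$, whose vectors have rank at least $2$. Thus $7-\rho\le2$. Any splitting with a faithful first link now works, and Lemma~\ref{lem:three} provides one.
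\end{itemize}

\noindent\emph{The case $m=10$.}
Suppose that some word $x$ of size $4$ meets at least three pairs. By Lemma~\ref{lem:three} we can contract a link inside $x$ to reach a system with $m=\tau=9$. The rest of $x$ is a word of size $2$, and it is a link because no pair vector is zero. Contracting it gains one and leaves $\tau\ge7$. Hence $\gamma\ge5$.

Otherwise every word of size $4$ is a union of two pairs with equal vectors. There are at least five such words, and no three pair vectors are equal. So $P$ is partitioned into five words $Q_i=a_i\cup b_i$, where $a_i,b_i$ are pairs of $\alpha$. Since $\tau=10$, the five vectors $\bar a_i=\bar b_i$ are independent. Choose $x_i\in L$ that is odd on $a_i$ and $b_i$, and on no other pair.

For $j\ne i$, let $g_{ij}$ be the number of pairs among $a_j,b_j$ contained in $x_i$, modulo $2$. Then $0=x_i\cdot x_j=g_{ij}+g_{ji}$, so these numbers define a graph on five vertices. It is a circle graph. We can therefore arrange the ten pairs in a cyclic order in which $a_i,b_i$ alternate with $a_j,b_j$ exactly when $g_{ij}=1$. Order the points of $a_i$ so that the one in $x_i$ comes second, and those of $b_i$ so that the one in $x_i$ comes first. Let $\mu$ match the second point of each pair to the first point of the next. Then $\mu$ is complementary to $\alpha$.

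Let $y_i$ be the cyclic interval from the second point of $a_i$ to the first point of $b_i$. It belongs to the code $\mu$. By construction $x_i+y_i$ is a union of some of the $Q_j$, so $y_i\in L$ as well. The words $P,y_1,\dots,y_5$ are independent, as their parities on the pairs $a_i$ show. Hence $\gamma\ge5$.
\end{proof}

We will also need one case with $\tau=9$.

\begin{lem}\label{lem:nine}
If $\rho\ge5$, $\tau=9$ and every tight subspace has dimension $3$, then $\gamma\ge5$.
\end{lem}
\begin{proof}
Let $F$ be tight. Exactly three pairs $a_1,a_2,a_3$ have vectors outside $F$. Let $S$ be the set of the other pairs. A proper subspace $F'$ of $F$ has $\kappa(F')\ge10$, so
\begin{equation}\label{eq:miss}
\#\{a\in S:\bar a\notin F'\}\ge7-2\dim F'.
\end{equation}

Modulo $F$, the vectors $\bar a_1,\bar a_2,\bar a_3$ sum to zero and have rank $2$, since $\rho\ge5$. So some word $x$ is odd on $a_1$ and $a_2$ only. After adding $P$ if necessary, $x$ consists of points $p\in a_1$ and $q\in a_2$ and a set $J\subseteq S$ of whole pairs. Replacing $J$ by any subset of $S$ with the same vector sum keeps $x$ in $L$.

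If the vectors of $S$ take at least four nonzero values, then these values and zero make up more than half of $F$. Every element of $F$ is then a sum of two of them, so we can take $|J|\le2$. Otherwise the nonzero values form a basis of $F$, and each occurs at least three times by \eqref{eq:miss}. We then let $J$ use each value at most once. In both cases,
\begin{equation}\label{eq:five}
2\dim F'+\#\{a\in S\setminus J:\bar a\notin F'\}\ge5\qquad\text{for all }F'\le F.
\end{equation}

For a pair $\{u,v\}\in J$, one of the links $\{p,u\}$ and $\{p,v\}$ is faithful. Otherwise the two words given by \eqref{eq:witness} would have inner product $1$. Contract this link, and let the remaining point of $\{u,v\}$ take the role of $p$. When $J$ is exhausted, the link $\{p,q\}$ is a word, and contracting it gains one.

The remaining pair vectors are those of $S\setminus J$ and two vectors outside $F$. For a subspace $H$, apply \eqref{eq:five} to $H\cap F$. If $H\le F$, those two vectors add $2$ to $\kappa(H)$. If not, the extra dimension does. So the new system has $\tau\ge7$, and its gain is at least $4$ by Proposition~\ref{prop:gain}.
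\end{proof}

\section{Results on Tournament Minimum Rank}\label{sec:tmr}

We first attach a code to a tournament. Let $T$ have vertex set $[n]$, and let $N$ be its adjacency matrix with an arbitrary diagonal. Take points $v^-,v^+$ for $0\le v\le n$, and let $\beta$ be the matching with pairs $\{v^-,v^+\}$. For $x\in\F_2^n$, define a vector $w_N(x)$ by the values
\[
0\text{ at }0^-,\qquad \textstyle\sum_v x_v\text{ at }0^+,\qquad (Nx)_v+x_v\text{ at }v^-,\qquad (Nx)_v\text{ at }v^+\qquad(v\in[n]).
\]
Let $L(N)$ be spanned by these vectors and the set $P$ of all points. Each $w_N(x)$ has even size, and
\begin{equation}\label{eq:inner}
w_N(x)\cdot w_N(y)=x^T(N+N^T+I+\mathbf 1\mathbf 1^T)y=0 .
\end{equation}
As $L(N)$ has dimension $n+1$, it is self-dual. The parities of $w_N(x)$ on the pairs of $\beta$ recover $x$, so $L(N)\cap\beta=\{\emptyset,P\}$.

For two such matrices $N$ and $N'$,
\begin{equation}\label{eq:diff}
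w_N(x)+w_{N'}(x)=\bigcup\big\{\{v^-,v^+\}:((N+N')x)_v=1\big\}.
\end{equation}
It follows that $\dim(L(N)\cap L(N'))=n+1-\rk(N+N')$.

If $N'$ describes the order $v_1<\dots<v_n$ and has zero diagonal, then $L(N')$ is the matching
\[
\{0^+,v_1^-\},\ \{v_1^+,v_2^-\},\ \dots,\ \{v_n^+,0^-\}.
\]
Changing the diagonal entry at $v$ exchanges $v^-$ and $v^+$. Thus the codes of transitive tournaments are exactly the matchings complementary to $\beta$. We have proved the following.

\begin{lem}\label{lem:dict}
The map $A\mapsto\mu=L(N+A)$ is a bijection from the decycling matrices of $T$ to the matchings complementary to $\beta$. It satisfies $\rk A=n+1-\dim(L(N)\cap\mu)$. In particular, $\tmr(T)=n-\gamma(L(N),\beta)$.
\end{lem}

Given a decycling matrix $A$ for $T$, label the vertices so that it produces the order $1<\dots<n$. Let $N_0$ be the adjacency matrix of this order, with zero diagonal, and put $N=N_0+A$. The \emph{system of $A$} is $(L,\alpha)=(L(N),L(N_0))$. Its pairs are $a_i=\{i^+,(i+1)^-\}$, with indices modulo $n+1$, and it has $\rho=\rk A$.

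Now let $M$ be a decycling matrix for a dijoin $T_1\rightarrow T_2$ of tournaments. Following \cite{BG}, write the resulting order as
\[
V_0<1<V_1<2<\dots<n<V_n,
\]
where $V(T_1)=[n]$ and the possibly empty \emph{blocks} $V_i$ partition $V(T_2)$. Then
\begin{equation}\label{eq:block}
M=\begin{pmatrix}A&C\\C^T&B\end{pmatrix},
\end{equation}
where $A$ and $B$ are decycling for $T_1$ and $T_2$. For $v\in V_i$ we have $C_{hv}=1$ exactly when $h>i$.

In \cite{BG}, a nonsingular principal $2\times2$ submatrix of $A$ is eliminated, which reorders and reverses parts of $T_2$. The next lemma extends that idea to all ways of reordering and reversing the blocks $V_0,\dots,V_{n-1}$.

\begin{lem}\label{lem:reduce}
Let $M$ be as in \eqref{eq:block}, and let $\gamma$ be the gain of the system of $A$. Then $T_2$ has a decycling matrix $B'$ with
\[
\rk B'\le\rk M-\gamma .
\]
In the order produced by $B'$ every block is an interval, and $V_n$ comes last. If equality holds, then $C^T(\ker A)\subseteq\im B'$.
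\end{lem}
\begin{proof}
Choose $\mu$ attaining the gain, and let $X=\{x:w_N(x)\in\mu\}$. This space has dimension $\gamma$. If $x\in X$ and $Ax=0$, then $w_N(x)\in\alpha\cap\mu=\{\emptyset,P\}$, so $x=0$. Hence $\dim AX=\gamma$.

Walk around the alternating cycle of $\mu$ and $\alpha$, starting from $0^-$ along $\mu$. The walk crosses $a_0,\dots,a_{n-1}$ in some order and ends with $a_n$. Write $h\prec i$ if $a_h$ is crossed before $a_i$. Put $d_i=0$ if $a_i$ is entered at $i^+$, and $d_i=1$ otherwise. In particular $d_n=0$.

Arrange the blocks according to $\prec$, reversing $V_i$ when $d_i=1$. This order is produced by $B'=B+E$, where $E$ is constant on each $V_i\times V_h$. Its value there is $d_i$ if $h=i$. For $h\ne i$ its value is $1$ exactly when $<$ and $\prec$ disagree on $\{h,i\}$.

We claim that
\begin{equation}\label{eq:key}
Ey=C^Tx\qquad\text{whenever $x\in X$ and $Cy=Ax$.}
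\end{equation}
Both sides vanish on $V_n$. Put $\eta_i=\sum_{v\in V_i}y_v$ and $\xi_i=\sum_{h>i}x_h$. Then $C^Tx$ equals $\xi_i$ on $V_i$, and $(Ax)_i=\sum_{h<i}\eta_h$. So for $i<n$ the word $w_N(x)$ has value $\xi_i+\sum_{h<i}\eta_h$ at $i^+$, and parity $\eta_i$ on $a_i$. On the other hand, it vanishes at $0^-$ and is constant on the pairs of $\mu$. Following the walk, its value at $i^+$ is therefore $\sum_{h\prec i}\eta_h+d_i\eta_i$. Comparing the two values gives
\[
\xi_i=\sum_{h<i}\eta_h+\sum_{h\prec i}\eta_h+d_i\eta_i,
\]
which proves \eqref{eq:key}.

Let $R=\im A+\im C$ and $U=\{C^Tx+By:Ax+Cy=0\}$, so that $\rk M=\dim R+\dim U$. The space $Y=\{y:Cy\in AX\}$ has codimension at most $\dim R-\gamma$, and $B'Y\subseteq U$ by \eqref{eq:key}. Thus
\[
\rk B'\le\dim R-\gamma+\dim B'Y\le\rk M-\gamma .
\]
Equality forces $B'Y=U$, and $U$ contains $C^T(\ker A)$.
\end{proof}

It remains to bound this gain. The idea is that a subspace with small $\kappa$ would give a cheaper way to decycle $T_1$.

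\begin{lem}\label{lem:main}
If $A$ is a decycling matrix for a tournament $T$, then the system of $A$ has gain at least $g=\min\{\inv(T),\rk A,5\}$.
\end{lem}
\begin{proof}
We may assume that $g\ge1$. We show that every $F$ with $\kappa(F)\le2g-1$ satisfies
\begin{equation}\label{eq:claim}
s(F)=3\quad\text{and}\quad\kappa(F)=2g-1.
\end{equation}
This gives $\tau\ge2g-1$, and Proposition~\ref{prop:gain} finishes the proof unless $g=5$ and $\tau=9$. In that case Lemma~\ref{lem:nine} applies.

Write $r=\dim F$ and $s=s(F)$, so that $2r+s\le2g-1\le9$. Since $r<g\le\rho$, we have $s\ge2$. In the system $(L,\beta)$, contract one at a time the $n+1-s$ pairs of $\alpha$ whose vectors lie in $F$. Each is a link when its turn comes, because $\alpha$ and $\beta$ form a single cycle. It is a word of the current code if its vector is spanned by those contracted earlier, and this fails at most $r$ times.

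Let $\gamma'$ be the gain of the resulting system. By the construction behind \eqref{eq:contract}, there is a matching $\mu$, complementary to $\beta$ and containing all the contracted pairs, with $\dim(L\cap\mu)-1\ge\gamma'+n+1-s-r$. By Lemma~\ref{lem:dict}, its decycling matrix $A'$ satisfies
\begin{equation}\label{eq:cheap}
\rk A'\le r+s-1-\gamma'.
\end{equation}

The only linear relation among the pair vectors of $(L,\beta)$ is that their total is zero. The contractions merge them into $s$ vectors and factor out a subspace of $F$. So the resulting pair vectors have rank at least $s-1-r$. Now \eqref{eq:taurho} and Proposition~\ref{prop:gain} give the following bounds.
\[
\begin{array}{l|cccccc}
s&4&5&6&7&8&9\\\hline
r\text{ is at most}&2&2&1&1&0&0\\
s-1-r\text{ is at least}&1&2&4&5&7&8\\
\gamma'\text{ is at least}&1&2&3&3&4&4
\end{array}
\]
For $s=2,3$ we use $\gamma'\ge0$. By \eqref{eq:cheap}, we get $2\rk A'\le\kappa(F)$ if $s\ne3$, and $2\rk A'\le\kappa(F)+1$ if $s=3$.

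Suppose that \eqref{eq:claim} fails. Then $\rk A'\le g-1<\inv(T)$. By Lemma~\ref{lem:invtmr}, $A'$ has minimum rank, and this rank is $g-1\in\{2,4\}$. Send each word of $L$ to the set of pairs of $\mu$ on which it is odd. This linear map has kernel $L\cap\mu$, so its image has dimension $g-1$. By \eqref{eq:diff}, the image of $w_N(x)$ has twice as many elements as $A'x$ has runs. By Lemma~\ref{lem:runs}, every nonzero set in the image therefore has size at least $6$.

The words $z$ for which $\varphi_z$ vanishes on $F$ form a subspace of codimension $r$ in $L$. Their images form a space of dimension at least $g-1-r\ge1$, supported on the $s$ pairs of $\mu$ that were not contracted. Hence $s\ge6$, which forces $g=5$ and $r\le1$. We obtain a three-dimensional space of subsets of an $s$-set whose seven nonzero members have size at least $6$. Each element lies in at most four of them, so $42\le4s$. This contradicts $s\le9$.
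\end{proof}

Both $\inv(T_1)$ and $\rk A$ are at least $\tmr(T_1)$. Lemmas~\ref{lem:reduce} and~\ref{lem:main} therefore give the following, which was proved in \cite{WYL,BG} with $2$ in place of $5$.

\begin{thm}\label{thm:tmr}
All tournaments $T_1$ and $T_2$ satisfy
\[
\tmr(T_1\rightarrow T_2)\ge\min\{\tmr(T_1),5\}+\tmr(T_2).
\]
\end{thm}

The method also gives a bound with no restriction on $T_1$. Let $\inv(\ell)$ denote the largest inversion number of a tournament on $\ell$ vertices.

\begin{prop}\label{prop:general}
If $\tmr(T_1)\ge\ell\ge1$, then $\tmr(T_1\rightarrow T_2)\ge\tmr(T_2)+\ell-\inv(\ell)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:reduce}, it suffices to show that $\rho\ge\ell$ implies $\gamma\ge\ell-\inv(\ell)$. If $m>\rho+1$, some zero-sum set of pairs contains a pair $a$ and omits a pair $b$. A link between them is faithful by \eqref{eq:witness}, and contracting it preserves $\rho$. If $m=\rho+1>\ell+1$, Lemma~\ref{lem:three} gives a faithful contraction, which lowers both $m$ and $\rho$ by one. So we may assume that $m=\ell+1$ and $L\cap\alpha=\{\emptyset,P\}$.

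Label the pairs of $\alpha$ as $\{v^-,v^+\}$ for $0\le v\le\ell$. For each $x\in\F_2^\ell$ there is exactly one word that avoids $0^-$ and has parity $x_v$ on the pair $v$ for all $v\ge1$. This word is $w_N(x)$ for a fixed matrix $N$, and \eqref{eq:inner} shows that $N$ describes a tournament $T$. By Lemma~\ref{lem:dict}, $\gamma=\ell-\tmr(T)\ge\ell-\inv(\ell)$.
\end{proof}

\section{Inversion Number for Tournaments}\label{sec:tour}

Additivity of the rank will determine the inversion number unless both factors have $\inv>\tmr$. This case does not arise in \cite{BG}. We show that in it the two factors cannot be interleaved at minimum rank.

\begin{lem}\label{lem:both}
Let $T_1,T_2$ be tournaments with $\inv(T_i)>\tmr(T_i)$ for $i=1,2$ and with $\tmr(T_1)\le4$. Then every decycling matrix $M$ for $T_1\rightarrow T_2$ of rank $\tmr(T_1)+\tmr(T_2)$ has zero diagonal.
\end{lem}
\begin{proof}
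Write $M$ as in \eqref{eq:block}. If $\rk A>\tmr(T_1)$, then Lemma~\ref{lem:main} gives $\gamma>\tmr(T_1)$, contrary to Lemma~\ref{lem:reduce}. So $A$ has minimum rank. As $\gamma\ge\tmr(T_1)$, equality holds in Lemma~\ref{lem:reduce}. Thus $B'$ has minimum rank too, and $Z=C^T(\ker A)$ lies in $\im B'$.

Let $k$ be the number of nonempty blocks among $V_0,\dots,V_{n-1}$, and let $j=\dim(\im A\cap\im C)\le4$. The indicators of these $k$ blocks form a basis of $\im C^T$. Since $A$ is symmetric,
\[
\dim Z=\dim(\im A+\im C)-\rk A=k-j.
\]

In the order produced by $B'$, there are $1+\binom{k+1}2$ unions of consecutive blocks among these $k$, counting the empty union. The sum of any two has at most two runs. By Lemma~\ref{lem:runs} they are distinct modulo $Z$, so
\begin{equation}\label{eq:sidon}
1+\tbinom{k+1}{2}\le2^j .
\end{equation}
In particular $k\le5$.

The matrix $C$ has $k$ distinct nonzero columns, each the indicator of a final segment of $[n]$. A sum of $h$ of them has $\lceil h/2\rceil$ runs. Applying Lemma~\ref{lem:runs} to $A$ shows that $j\le1$ if $k=5$, and that $j=0$ if $k\le4$. Now \eqref{eq:sidon} forces $k=0$, that is, $C=0$. Hence $A$ and $B$ both have minimum rank, and both have zero diagonal by Lemma~\ref{lem:invtmr}.
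\end{proof}

\section{Inversion Number for Oriented Graphs}\label{sec:og}

We pass to oriented graphs by completing them to tournaments, as in \cite{BG}.

\begin{lem}\label{lem:og}
Let $D_1,D_2$ be oriented graphs, at least one of which has $\tmr\le5$, and let $D=\dij$. Then $\tmr(D)=\tmr(D_1)+\tmr(D_2)$. If moreover $\inv(D_i)>\tmr(D_i)$ for $i=1,2$, then $\inv(D)>\tmr(D)$.
\end{lem}
\begin{proof}
Reversing all arcs preserves decycling matrices and exchanges the positions of the factors. So we may assume that $\tmr(D_1)\le5$. Block diagonal matrices show that $\tmr(D)\le\tmr(D_1)+\tmr(D_2)$.

Let $M$ be a minimum rank decycling matrix for $D$. Extend the acyclic graph it produces to a transitive tournament, and reverse the arcs marked by $M$ again. The result is a dijoin of tournaments $T_1\supseteq D_1$ and $T_2\supseteq D_2$ for which $M$ is decycling. Adding arcs cannot lower $\tmr$ or $\inv$. By Theorem~\ref{thm:tmr},
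\[
\rk M\ge\min\{\tmr(T_1),5\}+\tmr(T_2)\ge\tmr(D_1)+\tmr(D_2),
\]
so equality holds throughout.

Under the extra hypothesis $\tmr(D_1)$ is even, and hence at most $4$. Equality then gives $\tmr(T_i)=\tmr(D_i)<\inv(T_i)$ for $i=1,2$. By Lemma~\ref{lem:both}, $M$ has zero diagonal. As $M$ was arbitrary, Lemma~\ref{lem:invtmr} gives $\inv(D)>\tmr(D)$.
\end{proof}

\begin{cor}\label{cor:overfull}
An oriented graph $D$ is overfull if and only if $\inv(D)=\tmr(D)+1$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:og}, $\tmr(\tri\rightarrow D)=\tmr(D)+1$. This rank is attained by a block diagonal matrix whose first block has rank one, and so has a nonzero diagonal entry. Hence $\inv(\tri\rightarrow D)=\tmr(D)+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dijoin} and~\ref{thm:join}]
The first theorem is the case $t=2$ of the second. Let $D=[D_1,\dots,D_t]$. For $t\ge2$, the first or the last factor has inversion number at most $5$. So Lemma~\ref{lem:og}, induction and Corollary~\ref{cor:overfull} give
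\[
\tmr(D)=\sum_{i=1}^t\tmr(D_i)=\sum_{i=1}^t\inv(D_i)-q.
\]
If $q<t$, some factor has a minimum rank decycling matrix with a nonzero diagonal entry. Using it in a block diagonal matrix shows that $\inv(D)=\tmr(D)$. If $q=t$, the same induction with the second part of Lemma~\ref{lem:og} gives $\inv(D)=\tmr(D)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For a symmetric $n\times n$ matrix $B$, let $T(B)$ be obtained from the order $1<\dots<n$ by reversing the arcs marked by $B$. Let $\Lambda$ have ones on and below the diagonal and zeros elsewhere. The map $\Phi(B)=\Lambda B^{-1}\Lambda^T$ permutes the invertible symmetric matrices, and Behague and Cromwell \cite[Proposition~3.1]{BC} proved that
\[
\tmr\big(T(\Phi(B))\rightarrow T(B)\big)\le n .
\]

By MacWilliams \cite{Mac}, the number of symmetric $n\times n$ matrices of rank $r$ is
\[
\prod_{i=1}^{\lfloor r/2\rfloor}\frac{4^i}{4^i-1}\ \prod_{i=0}^{r-1}(2^{n-i}-1).
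\]
The first product is less than $1.46$, so these matrices form a proportion at most $1.46\cdot2^{-\binom{n-r+1}2}$ of all symmetric matrices. The invertible ones form a proportion $\prod_{i\le n,\ i\text{ odd}}(1-2^{-i})>0.41$.

Take $n=35$. The proportion of matrices of rank at most $17$ is below $\frac32\cdot2^{-171}$. A matrix $B$ with $\tmr(T(B))\le17$ is determined by its diagonal, a decycling matrix of rank at most $17$ and the order produced. Since $35!<2^{133}$, such $B$ form a proportion less than
\[
2^{35}\cdot2^{133}\cdot\tfrac32\cdot2^{-171}=\tfrac3{16}.
\]
As $\frac38<0.41$, there is an invertible $B$ for which both $T(B)$ and $T(\Phi(B))$ have $\tmr\ge18$. The dijoin above has $\tmr\le35$, and hence $\inv\le35$ by Lemma~\ref{lem:invtmr}.

Deleting an arc lowers the inversion number by at most one, since that arc can be corrected by inverting its two ends. So the two tournaments have subgraphs $H_1,H_2$ with $\inv(H_1)=\inv(H_2)=18$ and $\inv(H_1\rightarrow H_2)\le35$. Also $\tmr(H_i)=18$, by Lemma~\ref{lem:invtmr}. Form $D_1$ by joining $\ell-18$ directed triangles in front of $H_1$, and $D_2$ by joining $k-18$ behind $H_2$. By Lemma~\ref{lem:og}, $\tmr(D_1)=\inv(D_1)=\ell$ and $\tmr(D_2)=\inv(D_2)=k$, so neither is overfull. Finally,
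\[
\inv(\dij)\le35+(\ell-18)+(k-18)=\ell+k-1.\qedhere
\]
\end{proof}

\section{Further Ideas and Open Questions}\label{sec:open}

Combine Theorems~\ref{thm:dijoin} and~\ref{thm:fail} with the counterexamples for odd values in \cite{AHH}. The dijoin conjecture is then decided for every pair of inversion numbers, except those in which both are even and the smaller lies between $6$ and $16$.

\begin{qn}
What is the largest $\ell$ such that $\tmr(\dij)=\tmr(D_1)+\tmr(D_2)$ whenever $\tmr(D_1)\le\ell$?
\end{qn}

We have shown that $5\le\ell\le17$. Our method meets a definite obstacle at six. Proposition~\ref{prop:gain} implies that $\tau\ge2g$ forces $\gamma\ge g$ for $g\le5$, and this is false for $g=6$. Indeed, any graph on six vertices defines words $Q_i$ and $x_i$ as in the last part of that proof. They span a self-dual code with $\tau=12$, and a matching of gain $6$ would represent the graph by chords. The wheel on six vertices has no such representation \cite{Bou2}. This does not disprove additivity at rank six, but a proof would have to use more than $\tau$.

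For large ranks, Proposition~\ref{prop:general} turns every upper bound on $\inv(n)$ into a lower bound for all dijoins. It is natural to ask how close the examples of \cite{BC,Wil} are to the worst case.

\begin{qn}
If $\inv(D_1)=\ell$, must $\inv(\dij)-\inv(D_2)$ be $\Omega(\sqrt{\ell\log\ell})$ as $\ell\to\infty$?
\end{qn}

\end{document}
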